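\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sampling near the critical density in $\bbC^{n+1}$]{Sampling near the critical density for entire functions of exponential type in $\bbC^{n+1}$}
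\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sampling for entire functions of exponential type $a$ with respect to the boundary of the Siegel half-space, which is identified with the Heisenberg group. We consider sequences made of one vertical progression of step $\tau$ over each point of a set $Z\subseteq\bbC^n$. For every $\tau>0$ and $1\le p\le\infty$, we prove that the progressions can be positioned so as to give a sampling sequence in $L^p$ if and only if $Z$ splits into sampling sets for the Fock spaces with parameters $a,\,a-2\pi/\tau,\,a-4\pi/\tau,\dots$. In that case a generic position works. When $Z$ is a lattice, or $n=1$, we obtain a sharp density condition. The theorem of Monguzzi, Peloso and Salvatori concerns $\tau=\pi/a$, where the density exceeds $2(n+1)$ times the critical one. Our sequences realize every density above the critical one, and a quantitative density inequality shows that this range is exact.
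\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

By the Whittaker--Kotelnikov--Shannon theorem, a function in $L^2(\bbR)$ with spectrum in $[0,a]$ can be stably recovered from its values on $\tau\bbZ$ exactly when $\tau\le2\pi/a$. Monguzzi, Peloso and Salvatori \cite{MPS} found a counterpart of this theorem in which the real line is replaced by a strongly pseudoconvex hypersurface of $\bbC^{n+1}$. Their sequences lie on a family of parallel lines, and they are dense enough on each line for the classical theorem to apply there. We show that the step along the lines may in fact be arbitrarily large, and we determine, for each step, which families of lines can be used.

Let $n\ge1$ and $\varrho(\zeta)=\Im\zeta_{n+1}-\frac14|\zeta'|^2$ for $\zeta=(\zeta',\zeta_{n+1})\in\bbC^n\times\bbC$. The Siegel half-space is $\cU=\{\varrho>0\}$. We write $[z,t]$ for the point $(z,t+\frac i4|z|^2)$ of its boundary. This identifies $b\cU$ with the Heisenberg group $\bbH_n$, with product
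$$
[z,t][w,s]=\big[z+w,\,t+s-\tfrac12\Im(z\cdot\bar w)\big]
$$
and Haar measure $dz\,dt$. We use the norm $|[z,t]|=(\frac1{16}|z|^4+t^2)^{1/4}$ and the balls $B(x,R)$ of the distance $|xy^{-1}|$. A subset $\Gamma$ of $\bbH_n$, or of Euclidean $\bbC^n$, is \emph{relatively separated} if the number of its points in balls of radius $1$ is bounded. Its lower density is
$$
D^-(\Gamma)=\liminf_{R\to\infty}\,\inf_x\frac{\#(\Gamma\cap B(x,R))}{|B(x,R)|}.
$$
The upper density $D^+$ is defined analogously, and we write $D(\Gamma)$ when the two agree.

\begin{defn}
For $a>0$ and $1\le p\le\infty$, the space $\cB^p_a$ consists of the entire functions $F$ on $\bbC^{n+1}$ such that $|F(\zeta)|\le C_Fe^{a|\varrho(\zeta)|}$ and $\|F\|_p:=\|F\|_{L^p(\bbH_n)}<\infty$. A relatively separated set $\Gamma\subseteq\bbH_n$ is \emph{sampling} for $\cB_a^p$, with bounds $A,B>0$, if
$$
A\|F\|_p\le\|F\|_{\ell^p(\Gamma)}\le B\|F\|_p,\qquad F\in\cB_a^p.
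$$
\end{defn}

These are the Bernstein spaces of \cite{CP1}, and $\cB_a^2$ is the Paley--Wiener space $\PW_a$ of \cite{MPS}, by \cite[Theorem 1.4]{MPS}. For $\lambda>0$, the Fock space $\cF^\lambda$ consists of the entire functions $f$ on $\bbC^n$ with $\int|f|^2e^{-\lambda|z|^2/2}dz<\infty$. A set $Z\subseteq\bbC^n$ is sampling for $\cF^\lambda$ if this integral is comparable with $\sum_{z\in Z}|f(z)|^2e^{-\lambda|z|^2/2}$.

\begin{defn}
Given a relatively separated set $Z\subseteq\bbC^n$, a step $\tau>0$ and \emph{offsets} $\mathbf t=(t_z)\in(\bbR/\tau\bbZ)^Z$, we set
$$
\Gamma(Z,\tau,\mathbf t)=\big\{[z,t_z+j\tau]:\ z\in Z,\ j\in\bbZ\big\}.
$$
The space of offsets carries the uniform metric. Given also $a>0$, we put
\begin{equation}\label{lambdas}
\omega=2\pi/\tau,\qquad N=\lceil a/\omega\rceil,\qquad\lambda_k=a-k\omega>0\quad(0\le k<N).
\end{equation}
\end{defn}

Let $L_b=\sqrt{2\pi/b}\,(\bbZ+i\bbZ)$ and $L_{\mathbf b}=L_{b_1}\times\dots\times L_{b_n}$. The main result of \cite{MPS}, Theorem 1.6 there, states that $\Gamma(L_{\mathbf b},\pi/a,0)$ is sampling for $\PW_a$ if and only if $b_j>a$ for all $j$. Our main result allows any $Z$, $\tau$ and $p$.

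\begin{thm}\label{main-1}
Let $Z\subseteq\bbC^n$ be relatively separated and let $a,\tau>0$. The following are equivalent.
\begin{itemize}
\item[(i)] For some offsets $\mathbf t$ and some $p\in[1,\infty]$, $\Gamma(Z,\tau,\mathbf t)$ is sampling for $\cB^p_a$.
\item[(ii)] For all $\mathbf t$ in an open dense set of offsets and all $p\in[1,\infty]$, $\Gamma(Z,\tau,\mathbf t)$ is sampling for $\cB_a^p$.
\item[(iii)] $Z$ is a disjoint union $Z_0\cup\dots\cup Z_{N-1}$, where $Z_k$ is sampling for $\cF^{\lambda_k}$.
\end{itemize}
Moreover, given $Z$ and $\tau$, there is a residual set of offsets $\mathbf t$ such that, for all $a$ and $p$, $\Gamma(Z,\tau,\mathbf t)$ is sampling for $\cB_a^p$ if and only if {\rm(iii)} holds.
\end{thm}

In two basic cases the splitting is governed by density.

\begin{thm}\label{main-2}
The conditions of Theorem \ref{main-1} imply that $Z$ is sampling for $\cF^a$ and that
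\begin{equation}\label{dens}
D^-(Z)>\sum_{k\ge0}\Big(\frac a{2\pi}-\frac k\tau\Big)_+^n.
\end{equation}
Conversely, they follow from \eqref{dens} if $n=1$ and $Z$ is separated, or if $n\ge1$ and $Z$ is a lattice which is sampling for $\cF^a$. In particular, for $Z=L_{\mathbf b}$ they hold if and only if
$$
\min_jb_j>a\qquad\text{and}\qquad b_1\cdots b_n>\sum_{k\ge0}\Big(a-\frac{2\pi k}\tau\Big)_+^n.
$$
\end{thm}

The critical density of $\PW_a$, in the sense of Landau \cite{La}, is
$$
D_a=\frac1{n+1}\Big(\frac a{2\pi}\Big)^{n+1}.
$$
The sampling lattices of \cite{MPS} have density greater than $2(n+1)D_a$. On the other hand, the right-hand side of \eqref{dens} divided by $\tau$ tends to $D_a$ as $\tau\to\infty$. In contrast with the situation on the real line, the limiting value cannot be attained.

\begin{thm}\label{main-3}
There is $c_n>0$, depending only on $n$, such that every sampling sequence $\Gamma\subseteq\bbH_n$ for $\cB_a^p$, $1\le p\le\infty$, with bounds $A,B$ satisfies
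$$
D^-(\Gamma)\ge D_a\big(1+c_n(A/B)^{2+2/n}\big).
$$
In particular, $\PW_a$ has no Riesz basis of reproducing kernels at points of $b\cU$. Conversely, every number $D>D_a$ is the density of a sequence $\Gamma(L_{\mathbf b},\tau,\mathbf t)$ which is sampling for $\cB_a^p$ for all $p\in[1,\infty]$.
\end{thm}

Our last result deals with zero offsets. It gives explicit sampling lattices for every step, and it shows that ``open dense set of offsets'' cannot be replaced by ``all offsets'' in Theorem \ref{main-1}.

\begin{thm}\label{main-4}
If $\min_jb_j>a$ and
\begin{equation}\label{explicit}
b_1>\sum_{k=0}^{N-1}\lambda_k+\frac{\omega^2N^2(N^2-1)}{48\,b_1},
\end{equation}
then $\Gamma(L_{\mathbf b},\tau,0)$ is sampling for $\PW_a$. For $n=1$, $a=7$, $\tau=\pi/3$, $b_1=9$, condition \eqref{dens} holds and the two sides of \eqref{explicit} are equal, but $\Gamma(L_9,\tau,0)$ is not sampling for $\PW_a$.
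\end{thm}

For $n=1$ and $\tau\to\infty$, the density required by \eqref{explicit} tends to $(\frac12+\frac1{\sqrt3})D_a<1.08\,D_a$, against $4D_a$ in \cite{MPS}. The results for $p=2$ carry over to the fractional spaces $\PW_a^s$ of \cite{MPS}, with samples of $|\partial_t|^{s/2}F$, since $|\partial_t|^{s/2}$ is an isomorphism of $\PW_a^s$ onto $\PW_a$.

\medskip

We now discuss related work. Calzi and Peloso \cite{CP1,CP2} extended the setting of \cite{MPS} to all $p$ and to Siegel CR manifolds. They gave sufficient conditions for sampling, compared different exponents, and derived the non-strict necessary density condition from the general theorem of \cite{FGHKR}. Bownik and van Velthoven \cite{BV} used a selector form of Weaver's conjecture to obtain sampling sets of nearly critical density in a large class of reproducing kernel Hilbert spaces. Thus, for $p=2$, the bare existence of such sets is due to them. What Theorems \ref{main-1} and \ref{main-2} add is a necessary and sufficient condition, for each step and each exponent, on sequences of a prescribed shape.

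Strict density inequalities for Fock spaces are proved in \cite{Seip,AFK,GHOR}. As in \cite{AFK,GHOR}, we obtain ours by combining a stability property with the non-strict inequality. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} showed that Euclidean balls in dimension at least two admit no Riesz basis of exponentials. Persico \cite{Pe} studies critical density in the spaces of \cite{CP1}. He gives a necessary condition for complete interpolation in terms of Fourier multipliers, and derives strict density conditions. The full text of \cite{Pe} was not available to us, so we claim no priority for the qualitative inequality $D^-(\Gamma)>D_a$ or for its consequence on Riesz bases. Finally, Theorem \ref{main-1} can be regarded as an analytic counterpart of Rado's theorem on independent transversals \cite{Ra}.

Section \ref{sec:2} collects the background material. In Section \ref{sec:3} we show that sampling survives a small shift of the spectrum. Section \ref{sec:4} reduces the problem to a finite sum of Fock spaces, and Section \ref{sec:5} establishes a determinant criterion for sampling in such sums. The four theorems are proved in Section \ref{sec:6}, and Section \ref{sec:7} lists what remains open.

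\section{Preliminaries and basic facts}\label{sec:2}

\subsection{Fock spaces}
It is convenient to work with
$$
\cA^\lambda=\big\{fe^{-\lambda|z|^2/4}:\ f\in\cF^\lambda\big\}\subseteq L^2(\bbC^n),
$$
and to set $\cA^\lambda=\{0\}$ for $\lambda\le0$. The reproducing kernel of $\cA^\lambda$ at $w$ is $(\lambda/2\pi)^ng_w^\lambda$, where
$$
g_w^\lambda(z)=e^{\frac\lambda2z\cdot\bar w-\frac\lambda4(|z|^2+|w|^2)},\qquad|g_w^\lambda(z)|=e^{-\frac\lambda4|z-w|^2}.
$$
Multiplication by $g_w^\eta$, $\eta>0$, maps $\cA^\lambda$ into $\cA^{\lambda+\eta}$. The operators $U_wu(z)=e^{-\frac i2\lambda\Im(z\cdot\bar w)}u(z+w)$ are unitary on $\cA^\lambda$. Using them and Cauchy's estimates at the origin, we obtain, for $u\in\cA^\lambda$ and $|z-z'|\le1$,
\begin{equation}\label{local}
|u(z)|\le C\|u\|_{L^2(B(z,2))},\qquad\big||u(z)|-|u(z')|\big|\le C|z-z'|\,\|u\|_{L^2(B(z,2))},
\end{equation}
with $C=C(n,\lambda)$. By the first estimate, $u$ vanishes at infinity, and restriction to a relatively separated set $Z$ is bounded from $\cA^\lambda$ to $\ell^2(Z)$.

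A \emph{grid} is a partition of $\bbC^n$ into translates of a half-open cube. By the second estimate, a set with one point in each cube of a fine enough grid is sampling for $\cF^1$. After a dilation, a set with one point in each cube of any given grid is sampling for $\cF^\lambda$ for all small $\lambda$.

A separated set $Z\subseteq\bbC$ is sampling for $\cF^\lambda$ if and only if $D^-(Z)>\lambda/2\pi$ \cite{Seip,SW}. Consequently $L_{\mathbf b}$ is sampling for $\cF^\lambda$ if and only if $\min_jb_j>\lambda$, see \cite[Section 6]{MPS}. The Weierstrass function $\sigma$ of $L_b$ is odd, has simple zeros exactly on $L_b$, and satisfies
\begin{equation}\label{sigma}
\sigma(z+l)=\epsilon_l\,e^{\frac b2\bar lz+\frac b4|l|^2}\sigma(z),\qquad l\in L_b,\quad\epsilon_l=\pm1.
\end{equation}
Hence $|\sigma(z)|e^{-b|z|^2/4}$ is periodic. Dividing by $\sigma$ and using the maximum principle, we see that an entire function which vanishes on $L_b$ and is $O(e^{b'|z|^2/4})$, $b'<b$, is identically zero.

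\subsection{Paley--Wiener and Bernstein spaces}
By \cite[Theorem 4.1 and Corollary 4.2]{MPS}, with the sign of $\lambda$ reversed, $\PW_a$ consists of the functions
\begin{equation}\label{repr}
F[z,t]=\int_0^au_\lambda(z)e^{i\lambda t}\,d\lambda,\qquad u_\lambda\in\cA^\lambda,\qquad\|F\|_2^2=2\pi\int_0^a\|u_\lambda\|^2d\lambda<\infty.
\end{equation}
For a compact interval $I\subseteq[0,\infty)$ we define $\PW_I$ in the same way, integrating over $I$. For $m\in C_c^\infty(0,\infty)$ put
$$
k_m[z,t]=\frac1{(2\pi)^{n+1}}\int m(\lambda)e^{i\lambda t-\frac\lambda4|z|^2}\lambda^nd\lambda,\qquad P_mG(x)=\int_{\bbH_n}k_m(xy^{-1})G(y)\,dy.
$$
Then $k_m$ is a Schwartz function. On the component of $G\in L^2(\bbH_n)$ with $t$-frequency $\lambda$, the operator $P_m$ acts as $m(\lambda)$ times the orthogonal projection onto $\cA^\lambda$. With $m$ replaced by the indicator function of $I$, $k_m(xy^{-1})$ is the reproducing kernel of $\PW_I$, and it is bounded on $\bbH_n\times\bbH_n$.

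The next lemma is known, see \cite{OU} and \cite[Section 4]{CP2}. We recall the short proof.

\begin{lem}\label{transfer}
Let $\Gamma\subseteq\bbH_n$ be relatively separated, $0<a<a'$ and $1\le p\le\infty$. Then $\|F\|_{\ell^p(\Gamma)}\le C\|F\|_p$ on $\cB_a^p$. If $\Gamma$ is sampling for $\PW_{a'}$, then it is sampling for $\cB_a^p$.
\end{lem}

\begin{proof}
Take $m$ supported in $(0,a'-a)$ with $k_m(0)=1$, and set $\phi_y(x)=k_m(xy^{-1})$. Right translations of $\bbH_n$ extend to affine holomorphic maps preserving $\varrho$, so $F\phi_y\in\PW_{a'}$ for $F\in\cB_a^p$. Since the reproducing kernel is bounded,
\begin{equation}\label{submean}
|F(y)|\le C\int_{\bbH_n}|F(x)||\phi_y(x)|\,dx.
\end{equation}
If $\Gamma$ is sampling for $\PW_{a'}$, we also have $|F(y)|\le C\|F\phi_y\|_2\le C'\sum_{\gamma\in\Gamma}|F(\gamma)||\phi_y(\gamma)|$. Both assertions follow by Schur's test.
\end{proof}

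We shall use the following case of \cite[Corollary 4.1]{FGHKR}; see also \cite[Section 4]{CP2}. If $\Gamma$ is sampling for $\PW_I$, then
\begin{equation}\label{landau}
D^-(\Gamma)\ge\frac1{(2\pi)^{n+1}}\int_I\lambda^nd\lambda.
\end{equation}
If the reproducing kernels at the points of $\Gamma$ form a Riesz sequence, then $D^+(\Gamma)$ is at most the same number. The two localization hypotheses of \cite{FGHKR} hold because the kernels are translates of one $L^2$ function, and because of \eqref{submean}.

\section{Shifting the spectrum}\label{sec:3}

The idea of this section is to lower all frequencies by multiplying by a slowly varying antiholomorphic function. The product is almost holomorphic unless the frequencies are close to $0$. The commutator estimate is in the spirit of Sj\"ostrand \cite{Sj}.

\begin{prop}\label{shift}
Let $\Gamma$ be sampling for $\cB_a^p$, $1\le p\le\infty$, with bounds $A,B$. Let $M=C_n(B/A)^2$, where $C_n\ge1$ is a suitable constant depending only on $n$. Then $\Gamma$ is sampling for $\PW_{[M\eps,\,a+\eps]}$ whenever $0<\eps\le a/M$.
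\end{prop}

\begin{proof}
Using the dilations $r\cdot[z,t]=[rz,r^2t]$, which do not change $B/A$, we assume $a=1$. In this proof $C$ depends only on $n$. Let $\nu$ be the largest number of points of $\Gamma$ in a unit ball. Testing the upper bound on the translates of a fixed $k_m$ gives $\nu^{1/p}\le CB$. Set $\delta=M\eps$, so that $\eps\le\delta\le1$, and set $q=2n+3$. The weight $W(x)=(1+|x|)^{-q}$ is integrable on $\bbH_n$.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[1,\infty)$. With $m_0(s)=-s\chi'(s)$, let
$$
m(\lambda)=\chi(\lambda/4)-\chi(\lambda/\delta)=\int_\delta^4m_0(\lambda/r)\,\frac{dr}r.
$$
We also require that $\chi=1$ on $[\frac13,\frac12]$, so that $m=1$ on $[\delta,2]$. By scaling,
\begin{equation}\label{kest}
|k_m(x)|\le C\int_\delta^4r^{n+1}(1+\sqrt r\,|x|)^{-2q-1}\,\frac{dr}r.
\end{equation}
Fix also $\psi=\overline{k_{m_1}}$, with $m_1\in C_c^\infty(1,2)$ and $\psi(0)=1$. Put
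$$
\psi_y(x)=\psi\big(\sqrt\eps\cdot(xy^{-1})\big),\qquad W_y(x)=W\big(\sqrt\eps\cdot(xy^{-1})\big).
$$
Since $\psi$ is a Schwartz function, $|\psi(hx)-\psi(x)|\le C|h|(1+|h|)^qW(x)$. Indeed, this follows from the mean value theorem if $|h|\le1$, and from $W(hx)\le(1+|h|)^qW(x)$ otherwise.

Let $F\in\PW_{[\delta,1+\eps]}$, so that $P_mF=F$. The $t$-frequencies of $\psi_y$ lie in $[-2\eps,-\eps]$, hence those of $\psi_yF$ are at most $1$. Therefore $G_y=P_m(\psi_yF)$ belongs to $\PW_1$. As it is integrable and bounded, it belongs to $\cB_1^p$. The error
$$
E_y(x)=\psi_y(x)F(x)-G_y(x)=\int k_m(xv^{-1})\big(\psi_y(x)-\psi_y(v)\big)F(v)\,dv
$$
satisfies, by \eqref{kest} and $\eps\le\delta$,
$$
|E_y(x)|\le C\int H(xv^{-1})W_y(v)|F(v)|\,dv,\qquad H(x)=\int_\delta^4\sqrt{\frac\eps r}\;r^{n+1}W(\sqrt r\cdot x)\,\frac{dr}r.
$$
We have $\int H\le CM^{-1/2}$. Since $H$ varies by a bounded factor on unit balls, also $\sum_{\gamma\in\Gamma}H(\gamma v^{-1})\le C\nu M^{-1/2}$. By Schur's test,
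$$
\|E_y\|_p\le CM^{-1/2}\|W_yF\|_p,\qquad\|E_y\|_{\ell^p(\Gamma)}\le CBM^{-1/2}\|W_yF\|_p.
$$
The lower sampling bound, applied to $G_y$, now gives
\begin{equation}\label{absorb}
\|\psi_yF\|_p\le A^{-1}\|\psi_yF\|_{\ell^1(\Gamma)}+C(B/A)M^{-1/2}\|W_yF\|_p.
\end{equation}

Let $X=\big(\int\|W_yF\|_p^2\,dy\big)^{1/2}$. From $F=P_mF$ and the inequalities of H\"older and Minkowski,
$$
|F(y)|\le C'\|W_yF\|_p\le C''\|W_yF\|_1,
$$
with constants independent of $y$ and $F$. Hence $X$ is finite and $\|F\|_2\le C'X$. Next, $W(x)\le C\int W(h)|\psi(xh^{-1})|\,dh$, because $\psi(0)=1$. With $h_\eps=\eps^{-1/2}\cdot h$, this gives
$$
\|W_yF\|_p\le C\int W(h)\,\|\psi_{h_\eps y}F\|_p\,dh,\qquad\text{so}\qquad X\le C\Big(\int\|\psi_yF\|_p^2\,dy\Big)^{1/2}.
$$
We take $L^2(dy)$ norms in \eqref{absorb}. If $C_n$ is large, the last term is absorbed, and
$$
X\le\frac CA\Big(\int\Big(\sum_{\gamma\in\Gamma}|\psi_y(\gamma)||F(\gamma)|\Big)^2dy\Big)^{1/2}.
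$$
By Schur's test the right-hand side is at most a constant times $\|F\|_{\ell^2(\Gamma)}$. This is the lower sampling bound, and the upper one is in Lemma \ref{transfer}.
\end{proof}

\section{A reduction to sums of Fock spaces}\label{sec:4}

Let $Z\subseteq\bbC^n$ be relatively separated. For any tuple $\Lambda=(\lambda_0,\dots,\lambda_{N-1})$ of positive numbers we set
$$
V_\Lambda=\bigoplus_k\cA^{\lambda_k}\subseteq L^2(\bbC^n;\bbC^N),\qquad d_\Lambda=\sum_k\Big(\frac{\lambda_k}{2\pi}\Big)^n,
$$
and we write $\Lambda+\eta$ for $(\lambda_k+\eta)_k$. A \emph{field} is a family $\xi=(\xi_z)_{z\in Z}$ of vectors in the closed unit polydisc of $\bbC^N$. It defines a bounded operator
$$
S=S_\xi:V_\Lambda\to\ell^2(Z),\qquad Su(z)=\sum_k\xi_{z,k}u_k(z).
$$
We say that $\xi$ \emph{samples} $V_\Lambda$ if $S$ is bounded below.

Two kinds of fields matter to us. Offsets $\mathbf t$ give the field $\xi^{\mathbf t}_{z,k}=e^{-ik\omega t_z}$. A partition $Z=Z_0\cup\dots\cup Z_{N-1}$ gives the \emph{coordinate field}, equal to the $k$th basis vector on $Z_k$. The latter samples $V_\Lambda$ if and only if each $Z_k$ is sampling for $\cF^{\lambda_k}$.

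\begin{lem}\label{gauss}
Let $\eta>0$.
\begin{itemize}
\item[(i)] If $\|Su\|\ge c\|u\|$ on $V_\Lambda$, then the same inequality holds on $V_{\Lambda-\eta}$.
\item[(ii)] If $\xi$ does not sample $V_\Lambda$, then there are $u\in V_{\Lambda+\eta}$ with $\max|u|=1$ and $\|Su\|$ arbitrarily small.
\end{itemize}
\end{lem}

\begin{proof}
We have $S(g_w^\eta u)=g_w^\eta Su$, and $\int|g_w^\eta(z)|^2dw$ does not depend on $z$. For (i), apply the hypothesis to $g_w^\eta u$, square and integrate in $w$. If the conclusion of (ii) fails, then $|u(w)|\le\max|g_w^\eta u|\le C\|g_w^\eta Su\|$ for $u\in V_\Lambda$. Squaring and integrating, we find that $\xi$ samples $V_\Lambda$.
\end{proof}

\begin{prop}\label{fibre}
Let $\Lambda$ be given by \eqref{lambdas} and let $\Gamma=\Gamma(Z,\tau,\mathbf t)$.
\begin{itemize}
\item[(i)] If $\xi^{\mathbf t}$ samples $V_\Lambda$, then $\Gamma$ is sampling for $\PW_a$.
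\item[(ii)] If $\Gamma$ is sampling for $\cB_a^p$ for some $p$, then $\xi^{\mathbf t}$ samples $V_{\Lambda+s}$ for all small $s>0$.
\end{itemize}
\end{prop}

\begin{proof}
The set $\Gamma$ is relatively separated. Let $F\in\PW_I$ be written as in \eqref{repr}, with $u_\lambda=0$ for $\lambda\notin I$. If $J$ is an interval of length $\omega$, Parseval's formula for Fourier series gives
\begin{equation}\label{parseval}
\sum_{\gamma\in\Gamma}|F(\gamma)|^2=\omega\int_J\sum_{z\in Z}\Big|\sum_{k\in\bbZ}e^{-ik\omega t_z}u_{a+s-k\omega}(z)\Big|^2ds.
\end{equation}
For $F\in\PW_a$ and $J=(-\omega,0]$, only the terms with $0\le k<N$ occur. So (i) follows from Lemma \ref{gauss}(i).

For (ii), Proposition \ref{shift} gives $\eps\in(0,\omega)$ such that $\Gamma$ is sampling for $\PW_{[\lambda_{N-1},a+\eps]}$. Take polynomials $f_k$ and $h\in L^2(0,\eps)$. Set $u_{\lambda_k+s}=h(s)f_ke^{-(\lambda_k+s)|z|^2/4}$ for $0<s<\eps$ and $0\le k<N$, and $u_\lambda=0$ otherwise. As $h$ is arbitrary, \eqref{parseval} with $J=(0,\omega]$ shows that, for a.e.\ $s\in(0,\eps)$, the vector $v=(f_ke^{-(\lambda_k+s)|z|^2/4})_k$ satisfies $\|Sv\|\ge c\|v\|$, with $c$ independent of the $f_k$. We choose one $s$ that works for all polynomials with coefficients in $\mathbb Q+i\mathbb Q$. By density, $\xi^{\mathbf t}$ samples $V_{\Lambda+s}$. Lemma \ref{gauss}(i) takes care of smaller $s$.
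\end{proof}

Applying (i) and then (ii) with $N=1$, we recover a known stability property, cf.\ \cite{AFK,GHOR}.

\begin{cor}\label{stable}
A sampling set for $\cF^\lambda$ is sampling for $\cF^{\lambda+s}$ for all small $s>0$.
\end{cor}

\section{Sampling in sums of Fock spaces}\label{sec:5}

We fix $Z$ and an arbitrary tuple $\Lambda$. Given a field $\xi$, let $\kappa_z\in V_\Lambda$ be the vector representing $u\mapsto Su(z)$. For a cube $Q$ of side $R\ge1$ and a number $T>1$, we put
$$
\Phi_Q=\sum_{z\in Z\cap Q}\langle\,\cdot\,,\kappa_z\rangle\kappa_z,\qquad\Delta_Q(\xi,T)=\det(I+T\Phi_Q)=\det\big(I+T\,(SS^*)[Z\cap Q]\big).
$$
Here $G[E]$ denotes the principal submatrix of $G$ indexed by $E$.

Let $\cT_Q$ be the operator on $V_\Lambda$ defined by $\langle\cT_Qu,u\rangle=\int_Q|u|^2$. Then $0\le\cT_Q\le I$ and $\tr\cT_Q=d_\Lambda|Q|$. The Gaussian decay of the kernels gives, uniformly in $\xi$ and $Q$,
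\begin{equation}\label{boundary}
\sum_{z\in Z\cap Q}\|\kappa_z\|_{L^2(\bbC^n\setminus Q)}+\sum_{z\in Z\setminus Q}\|\kappa_z\|_{L^2(Q)}\le C|Q|/R.
\end{equation}

We also need a matrix inequality. If $0\le P\le I$ and $Y$ is diagonal with entries $y_l\ge0$, then
\begin{equation}\label{jensen}
\log\det(I+YP)\ge\sum_lP_{ll}\log(1+y_l).
\end{equation}
To see this, let $(e_j)$ be an orthonormal eigenbasis of $P^{1/2}YP^{1/2}$. The $j$th eigenvalue is $\sum_l|(P^{1/2}e_j)_l|^2y_l$, and the weights add up to at most $1$. It remains to use the concavity of $\log(1+y)$ and to sum over $j$.

\subsection{A determinant criterion}
We show that, up to an arbitrarily small change of $\Lambda$, sampling is equivalent to the local inequality
\begin{equation}\label{crit}
\log\Delta_Q(\xi,T)\ge(d_\Lambda-\eps)\,|Q|\log T.
\end{equation}
The trace formula in the next lemma is an instance of the relation between frame measure and density in \cite{BCHL,BV}.

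\begin{lem}\label{necessary}
Suppose that $\xi$ samples $V_\Lambda$, and let $P$ be the orthogonal projection of $\ell^2(Z)$ onto the range of $S$. Then
\begin{equation}\label{trace}
\sum_{z\in Z\cap Q}P_{zz}=\big(d_\Lambda+O(1/R)\big)|Q|.
\end{equation}
In particular $D^-(Z)\ge d_\Lambda$. For every $\eps>0$, \eqref{crit} holds as soon as $T$ and $R$ are large enough.
\end{lem}

\begin{proof}
Let $\Phi=S^*S\ge\alpha I$, $\alpha>0$. Then $P_{zz}=\langle\kappa_z,\Phi^{-1}\kappa_z\rangle$, while $\tr\cT_Q=\sum_{z\in Z}\langle\cT_Q\kappa_z,\Phi^{-1}\kappa_z\rangle$. Hence
$$
d_\Lambda|Q|-\sum_{Z\cap Q}P_{zz}=\sum_{Z\setminus Q}\langle\cT_Q\kappa_z,\Phi^{-1}\kappa_z\rangle-\sum_{Z\cap Q}\langle(I-\cT_Q)\kappa_z,\Phi^{-1}\kappa_z\rangle,
$$
and \eqref{trace} follows from \eqref{boundary}. The density bound follows from $P_{zz}\le1$. Finally, $SS^*\ge\alpha P$, so \eqref{jensen} gives $\log\Delta_Q\ge\log(1+\alpha T)\sum_{Z\cap Q}P_{zz}$.
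\end{proof}

The key to the converse is that one function with small samples generates a positive density of such functions. We prove this by sliding Gaussians, as one slides paraboloids in the proof of the Aleksandrov--Bakelman--Pucci estimate.

\begin{lem}\label{spread}
Let $0<\eta<\min_k\lambda_k$. There is $c=c(n,\Lambda,\eta)>0$ with the following property. If $\xi$ does not sample $V_{\Lambda-\eta}$, then for all $s>0$ and $\ell\ge1$ there is an open set $\Omega$, contained in a ball of radius $3\ell$, such that $|\Omega|\ge c\ell^{2n}$ and for each $x\in\Omega$ there is $v\in V_\Lambda$ with
$$
\|v\|\le1,\qquad\|Sv\|\le s,\qquad|v(x)|\ge c.
$$
\end{lem}

\begin{proof}
Put $\theta=\eta/3$ and $g_w=g_w^\theta$. By Lemma \ref{gauss}(ii) there are $u\in V_{\Lambda-2\theta}$ and $x_0\in\bbC^n$ with $\max|u|=|u(x_0)|=1$ and $\|Su\|$ as small as we like. For $w\in B(x_0,\ell)$, let $x(w)$ be a point where $|g_wu|$ attains its maximum $\mu(w)$. Then
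$$
e^{-\frac\theta4|x(w)-w|^2}\ge\mu(w)\ge e^{-\frac\theta4|x_0-w|^2}\ge e^{-\frac\theta4\ell^2},
$$
so $x(w)\in B(x_0,2\ell)$. The function $u^w=g_wu/\mu(w)\in V_{\Lambda-\theta}$ has maximum modulus $1$, and $\|Su^w\|\le e^{\theta\ell^2/4}\|Su\|$. By \eqref{local} there is $r=r(n,\Lambda,\eta)\in(0,1)$ such that $|u^w|\ge\frac12$ on $B(x(w),3r)$. For $x$ in this ball, $v=g_xu^w/\|g_0\|$ has the three required properties, provided $c\le1/(2\|g_0\|)$ and $\|Su\|$ is small enough.

It remains to show that these balls fill enough volume. If $|x(w)-x(w')|\le2r$, then $|u^w|/|u^{w'}|$ lies between $\frac12$ and $2$ on $B(x(w),r)$. There this ratio is a constant multiple of $\exp\big(\frac\theta2\Re(z\cdot\overline{(w-w')})\big)$. Therefore
$$
|w-w'|\le C_1:=\frac{\log4}{\theta r}.
$$
Choose a maximal family of points $x(w_j)$ with mutual distances at least $2r$. The closed balls of radius $C_1$ centred at the $w_j$ cover $B(x_0,\ell)$, so the family has at least $(\ell/C_1)^{2n}$ members. We take for $\Omega$ the disjoint union of the balls $B(x(w_j),r)$.
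\end{proof}

\begin{thm}\label{criterion}
Let $0<\eta<\min_k\lambda_k$. There are $\eps,C_0>0$, depending only on $Z,\Lambda,\eta$, such that the following holds for $T\ge C_0$ and $R\ge C_0T$. If a field $\xi$ satisfies \eqref{crit} on every cube of a grid of side $R$, then $\xi$ samples $V_{\Lambda-\eta}$.
\end{thm}

\begin{proof}
All constants below depend only on $Z,\Lambda,\eta$. Suppose that $\xi$ does not sample $V_{\Lambda-\eta}$. We apply Lemma \ref{spread} with $\ell$ equal to the diameter of the cubes and with $s$ small in terms of $T$. The cubes meeting $\Omega$ lie in a ball of radius $4\ell$, so one of them, $Q$, satisfies $|\Omega\cap Q|\ge c_1|Q|$.

Let $E$ be the spectral projection of $\Phi_Q$ for the interval $(1/T,\infty)$, so that $E\le T\Phi_Q$. The operator $\Phi_Q$ has norm at most $C$ and rank at most $C|Q|$. Hence
\begin{equation}\label{rank}
\log\Delta_Q(\xi,T)\le\tr E\cdot\log T+C|Q|.
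\end{equation}
We write
$$
\tr E=\tr\cT_Q-\tr\big((I-E)\cT_Q\big)+\tr\big(E(I-\cT_Q)\big).
$$
By \eqref{boundary}, the last term is at most $T\tr(\Phi_Q(I-\cT_Q))\le CT|Q|/R$.

Let $x\in\Omega$ and let $v$ be as in Lemma \ref{spread}. Then $\|Ev\|^2\le T\|Sv\|^2\le Ts^2$. By \eqref{local}, $|((I-E)v)(x)|\ge c/2$ if $s$ is small. If $(e_j)$ is an orthonormal basis of $\ker E$, the Cauchy--Schwarz inequality gives $\sum_j|e_j(x)|^2\ge c^2/4$. Therefore
$$
\tr\big((I-E)\cT_Q\big)=\int_Q\sum_j|e_j(x)|^2dx\ge2\eps|Q|,\qquad\eps:=c_1c^2/8.
$$
Thus $\tr E\le(d_\Lambda-2\eps+CT/R)|Q|$. If $C_0$ is large, this and \eqref{rank} contradict \eqref{crit}.
\end{proof}

\subsection{Exchanging the field}
Condition \eqref{crit} can be checked on each cube separately, and for large $T$ it tolerates the loss of a bounded factor at every point. This has the following consequence.

\begin{prop}\label{exchange}
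For $z\in Z$ let $\Xi_z$ be a finite subset of the closed unit polydisc of $\bbC^N$. Assume that, for some $K\ge1$ and all $z$, every vector of the polydisc can be written as $\sum_{e\in\Xi_z}c_ee$ with $\sum|c_e|\le K$. If some field samples $V_\Lambda$ and $0<\eta<\min_k\lambda_k$, then some field with $\xi_z\in\Xi_z$ for all $z$ samples $V_{\Lambda-\eta}$.
\end{prop}

\begin{proof}
Let $z\in Z\cap Q$, and let $H\ge I$ be the operator $I+T\Phi_Q$ with the term of index $z$ omitted. Then
\begin{equation}\label{rankone}
\Delta_Q(\xi,T)=\det H\cdot\big(1+T\|H^{-1/2}\kappa_z\|^2\big).
\end{equation}
The vector $\kappa_z$ is a conjugate-linear function of $\xi_z$. So we can replace $\xi_z$ by an element of $\Xi_z$ and decrease $\Delta_Q$ by at most a factor $K^2$. Doing so at the points of $Z\cap Q$ one after another lowers $\log\Delta_Q$ by at most $C|Q|$, with $C$ independent of $T$ and $R$.

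Take $\eps$ from Theorem \ref{criterion}. By Lemma \ref{necessary}, the given field satisfies \eqref{crit} with $\eps/2$ for large $T$ and $R$. We choose $T$, and then $R$, large enough, and carry out the replacement in each cube of a grid of side $R$. The new field satisfies the hypothesis of Theorem \ref{criterion}.
\end{proof}

\begin{lem}\label{remove}
A sampling set for $\cF^\lambda$ is the disjoint union of a sampling set for $\cF^\lambda$ and a sampling set for $\cF^{s}$, for some $s>0$.
\end{lem}

\begin{proof}
By Corollary \ref{stable}, the constant field $1$ samples $\cA^{\lambda+\eta}$ for some $\eta>0$. By \eqref{trace}, every large cube meets the set. We change the field to $0$ at one point of each cube of a grid of side $R$. By \eqref{rankone}, this lowers $\log\Delta_Q$ by at most $\log(1+CT)$. For suitably large $T$ and $R$, Lemma \ref{necessary} and Theorem \ref{criterion} show that the remaining points are sampling for $\cF^\lambda$. The deleted points are sampling for $\cF^s$ for small $s$, as noted in Section \ref{sec:2}.
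\end{proof}

\subsection{Splitting a lattice}
The next lemma is an application of Gurvits' capacity inequality \cite{Gu}. We include his argument in the form that we need.

\begin{lem}\label{capacity}
Let $P_0,\dots,P_{N-1}$ be $m\times m$ matrices with $0\le P_k\le I$ and $\sum_k(P_k)_{ll}=\beta\le1$ for all $l$. For every $T>0$ there is a partition $E_0\cup\dots\cup E_{N-1}$ of $\{1,\dots,m\}$ such that
$$
\prod_k\det\big(I+TP_k[E_k]\big)\ge(eN)^{-m}\,T^{\beta m}.
$$
\end{lem}

\begin{proof}
A polynomial $f(x_1,\dots,x_m)$ is called stable if it has no zeros with $\Im x_l>0$ for all $l$. If it is stable and has nonnegative coefficients, then
\begin{equation}\label{gurvits}
\partial_1\cdots\partial_mf(0)\ge e^{-m}\inf_{x_1,\dots,x_m>0}\frac{f(x)}{x_1\cdots x_m}.
\end{equation}
Indeed, for positive $x'=(x_1,\dots,x_{m-1})$, the polynomial $h(y)=f(x',y)$ has only real zeros, by Hurwitz's theorem. If $h(0)>0$, it follows that $h(y)\le h(0)e^{yh'(0)/h(0)}$ for $y>0$, whence $\inf_{y>0}h(y)/y\le e\,h'(0)$. This last inequality is obvious if $h(0)=0$. By the theorems of Gauss--Lucas and Hurwitz, $\partial_mf(x',0)$ is stable or zero, and \eqref{gurvits} follows by induction.

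Let $X$ be the diagonal matrix with entries $x_l$, and let
$$
f(x)=\det(I+X)\prod_k\det(I+TXP_k).
$$
This polynomial has nonnegative coefficients. It is stable, because $X^{-1}+TP_k$ has negative definite imaginary part when all $\Im x_l>0$. For positive $x$, \eqref{jensen} and $1+x_l\ge x_l^{1-\beta}$ give
$$
f(x)\ge\prod_l(1+x_l)(1+Tx_l)^\beta\ge T^{\beta m}x_1\cdots x_m.
$$
The left-hand side of \eqref{gurvits} is the sum of $\prod_k\det(TP_k[F_k])$ over all tuples of pairwise disjoint sets $F_k$. This is at most the sum of $\prod_k\det(I+TP_k[E_k])$ over the $N^m$ partitions. We take the largest term.
\end{proof}

\begin{prop}\label{split}
Let $L\subseteq\bbC^n$ be a lattice which is sampling for each $\cF^{\lambda_k}$, and suppose that $D(L)>d_\Lambda$. Then $L$ is a disjoint union of sets $Z_k$, where $Z_k$ is sampling for $\cF^{\lambda_k}$.
\end{prop}

\begin{proof}
By Corollary \ref{stable} there is $\eta>0$ such that $L$ is sampling for each $\cF^{\lambda_k+\eta}$ and $\beta:=d_{\Lambda+\eta}/D(L)\le1$. Let $S_k:\cA^{\lambda_k+\eta}\to\ell^2(L)$ be the restriction operator and $P_k$ the projection onto its range. Then $S_kS_k^*\ge\alpha P_k$ for some $\alpha>0$.

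The operators $U_l$, $l\in L$, act on $\ell^2(L)$ as translations followed by unimodular multipliers, and they preserve the range of $S_k$. So $P_k$ has constant diagonal, and \eqref{trace} shows that $\sum_k(P_k)_{ll}=\beta$.

In each cube $Q$ of a grid we apply Lemma \ref{capacity} to the matrices $P_k[L\cap Q]$, with $\alpha T$ in place of $T$. We obtain a partition of $L$ whose coordinate field satisfies, on $V_{\Lambda+\eta}$,
$$
\log\Delta_Q(\xi,T)\ge\#(L\cap Q)\,\big(\beta\log(\alpha T)-\log(eN)\big).
$$
Since $\beta\,\#(L\cap Q)=(d_{\Lambda+\eta}+O(1/R))|Q|$, Theorem \ref{criterion} applies for suitably large $T$ and $R$. Hence this field samples $V_\Lambda$.
\end{proof}

\section{Sampling in $\cB_a^p$}\label{sec:6}

We write $\Lambda(a)$ for the tuple \eqref{lambdas}.

\begin{proof}[Proof of Theorem \ref{main-1}]
Clearly (ii) implies (i). If (i) holds, then $\xi^{\mathbf t}$ samples $V_{\Lambda(a)+s}$ for some $s>0$, by Proposition \ref{fibre}. We apply Proposition \ref{exchange} with $\Xi_z$ the standard basis of $\bbC^N$. It gives a coordinate field that samples $V_{\Lambda(a)}$, and this is (iii).

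Assume (iii). We claim that (iii) also holds with $a$ replaced by $a+2s$, for all small $s>0$. If $a<N\omega$, this follows from Corollary \ref{stable}. If $a=N\omega$, then $\Lambda(a+2s)$ has one more entry, equal to $2s$, and we first split off the additional set from $Z_0$ by Lemma \ref{remove}. In both cases a field samples $V_{\Lambda(a+2s)}$, and $\Lambda(a+s)=\Lambda(a+2s)-s$. Let $N'$ be the length of these tuples.

Let offsets $\mathbf t^0$ and $\delta\in(0,\tau)$ be given, and put
$$
\Xi_z=\Big\{\big(e^{-ik\omega(t^0_z+j\delta/N')}\big)_{0\le k<N'}:\ 0\le j<N'\Big\}.
$$
These vectors are the columns of a fixed invertible Vandermonde matrix, multiplied by a diagonal unitary matrix depending on $z$. So Proposition \ref{exchange} applies. It gives offsets $\mathbf t$ within $\delta$ of $\mathbf t^0$ such that $\xi^{\mathbf t}$ samples $V_{\Lambda(a+s)}$.

Thus the offsets with this property are dense. They form an open set, since $\|S_\xi-S_{\xi'}\|\le C\sup_z|\xi_z-\xi_z'|$. For such offsets $\Gamma(Z,\tau,\mathbf t)$ is sampling for $\PW_{a+s}$, by Proposition \ref{fibre}, and hence for every $\cB_a^p$, by Lemma \ref{transfer}. This proves (ii).

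For the last assertion, intersect the open dense sets in (ii) over all rational $a$ satisfying (iii). This suffices, because by the claim every $a$ satisfying (iii) is smaller than such a rational, and the spaces $\cB_a^p$ increase with $a$. The intersection is dense by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
The right-hand side of \eqref{dens} is $d_{\Lambda(a)}$. If (iii) holds, then $Z\supseteq Z_0$ is sampling for $\cF^a$. By Corollary \ref{stable} and Lemma \ref{necessary}, $D^-(Z)\ge d_{\Lambda(a)+s}>d_{\Lambda(a)}$ for some $s>0$.

For lattices the converse follows from Lemma \ref{gauss}(i) and Proposition \ref{split}. Now let $n=1$ and let $Z$ be separated and satisfy \eqref{dens}. There is $s>0$ such that, in each square $Q$ of a coarse enough grid, $Z\cap Q$ can be divided into $N$ parts, the $k$th of which has at least $(\lambda_k+s)|Q|/2\pi$ points. The union $Z_k$ of the $k$th parts has $D^-(Z_k)>\lambda_k/2\pi$, so it is sampling for $\cF^{\lambda_k}$. The last assertion follows since $D(L_{\mathbf b})=b_1\cdots b_n/(2\pi)^n$.
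\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
We may assume $a=1$. Take $M$ from Proposition \ref{shift} and $\eps=M^{-1-1/n}$, so that $(M\eps)^{n+1}=\eps$. By \eqref{landau},
$$
D^-(\Gamma)\ge D_1\big((1+\eps)^{n+1}-(M\eps)^{n+1}\big)\ge D_1(1+n\eps),
$$
which is the stated inequality. The points of a Riesz basis of reproducing kernels would form a sampling sequence with $D^+\le D_a$, and this is now excluded.

For the converse, $d_{\Lambda(a)}/\tau=(2\pi)^{-n-1}\omega\sum_k\lambda_k^n$ is a Riemann sum which tends to $D_a$ as $\tau\to\infty$. Given $D>D_a$, choose $\tau$ with $d_{\Lambda(a)}<\tau D$, and let $b_1=\dots=b_n=2\pi(\tau D)^{1/n}$. Then $b_j>a$, and Theorem \ref{main-2} provides the offsets. The ball $B([w,s],R)$ meets the vertical line over $z$ in an interval of length $2(R^4-|z-w|^4/16)_+^{1/2}$. Summing over $z\in L_{\mathbf b}$, we find that $\Gamma(L_{\mathbf b},\tau,\mathbf t)$ has density $D(L_{\mathbf b})/\tau=D$ for all $\mathbf t$.
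\end{proof}

The last proof uses Beurling's method of weak limits \cite{Be}. Products of $\sigma$-functions were used for another vector-valued sampling problem in \cite{GL}.

\begin{proof}[Proof of Theorem \ref{main-4}]
Choose $\eta>0$ so small that the numbers $\mu_k=\lambda_k+\eta$ are less than $\min_jb_j$ and satisfy \eqref{explicit} in place of the $\lambda_k$. Suppose that the sequence is not sampling. By Proposition \ref{fibre}(i) and Lemma \ref{gauss}(ii), there are $u^{(j)}\in V_{\Lambda(a)+\eta}$ with $\max|u^{(j)}|=1$ and $\sum_ku_k^{(j)}\to0$ in $\ell^2(L_{\mathbf b})$.

Apply $U_{l_j}$ to each component, where $l_j\in L_{\mathbf b}$ is nearest to a maximum point of $|u^{(j)}|$. The resulting functions $v^{(j)}$ satisfy $\sum_k\chi_j(l)^kv_k^{(j)}(l)\to0$, where $\chi_j(l)=e^{-\frac i2\omega\Im(l\cdot\bar l_j)}$. Passing to a subsequence, we obtain a character $\chi$ of $L_{\mathbf b}$ and entire functions $f_k$, not all zero, with
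\begin{equation}\label{relation}
f_k(z)=O\big(e^{\mu_k|z|^2/4}\big),\qquad\sum_k\chi(l)^kf_k(l)e^{-\mu_k|l|^2/4}=0\quad(l\in L_{\mathbf b}).
\end{equation}
We show that \eqref{relation} forces all the $f_k$ to vanish.

First let $n=1$ and $b=b_1$, and write $\chi(l)=e^{\frac b2(c\bar l-\bar cl)}$ with $c\in\bbC$. Let $\mu_*$ be the mean of the $\mu_k$. For $y\in\bbC$ set
$$
s_k=\frac{\mu_*-\mu_k}{2b}-\frac1N,\qquad w_k(z)=s_kz+kc+y,
$$
$$
H_y(z)=\sum_kf_k(z)e^{-\frac b2k\bar cz}\,\sigma\big(z+w_k(z)\big)\prod_{j\ne k}\sigma\big(w_j(z)\big).
$$
By \eqref{sigma}, for $l\in L_b$ the value $H_y(l)$ is a multiple of the sum in \eqref{relation}, hence zero. The $k$th term of $H_y$ is $O(e^{b'|z|^2/4+C|z|})$, where
$$
b'=\mu_k+b(1+2s_k)+b\sum_js_j^2=b+\frac1N\Big(\sum_j\mu_j+\frac N{4b}\sum_j(\mu_j-\mu_*)^2-b\Big).
$$
Since $\sum_j(\mu_j-\mu_*)^2=\omega^2N(N^2-1)/12$, condition \eqref{explicit} says that $b'<b$. Therefore $H_y\equiv0$ for every $y$. Given $z$ and $k$, choose $y$ so that $w_k(z)=0$. Only the $k$th term survives, and we get
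$$
f_k(z)\,\sigma(z)\prod_{j\ne k}\sigma\big((s_j-s_k)z+(j-k)c\big)=0,\qquad z\in\bbC.
$$
As the $s_j$ are distinct, $f_k\equiv0$.

If $n>1$, fix $l'\in L_{b_2}\times\dots\times L_{b_n}$ and apply this argument to the functions $\chi(0,l')^ke^{-\mu_k|l'|^2/4}f_k(\cdot,l')$. It shows that each $f_k$ vanishes on $\bbC\times L_{b_2}\times\dots\times L_{b_n}$. Since $\mu_k<b_j$, we obtain $f_k\equiv0$, one variable at a time. This contradiction proves the first assertion.

In the example, $\omega=6$ and $\Lambda(a)=(7,1)$. So \eqref{dens} amounts to $9>8$, and both sides of \eqref{explicit} equal $9$. With $\sigma$ the function of $L_9$, let
$$
f_0(z)=\frac{\sigma(2z/3)^2}{\sigma(z/3)},\qquad f_1(z)=-\sigma(z/3).
$$
Both functions are entire and vanish on $3L_9$. The components of $u=(f_0e^{-7|z|^2/4},f_1e^{-|z|^2/4})$ have $3L_9$-periodic moduli, so $u$ is bounded. For $l\in L_9$, formula \eqref{sigma} with $z=-l/3$ gives $\sigma(2l/3)^2=e^{3|l|^2/2}\sigma(l/3)^2$. Hence $u_0+u_1=0$ on $L_9$. For every $s>0$, $g_0^su$ is then a nonzero element of $V_{\Lambda(a)+s}$ annihilated by $S$. By Proposition \ref{fibre}(ii), the sequence is not sampling.
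\end{proof}

\section{Final remarks and open questions}\label{sec:7}

The offsets in Theorem \ref{main-1} come from a finite search in each cube of a grid, and we have no closed formula for them. For $p=2$ they can be taken in $\frac\tau N\bbZ$: it suffices to apply Proposition \ref{exchange} to the columns of the discrete Fourier matrix, together with Corollary \ref{stable} and Proposition \ref{fibre}(i).

For zero offsets and $\tau>2\pi/a$, the exact sampling condition remains open. The example in Theorem \ref{main-4} shows that it is not \eqref{dens}, and that the constant $48$ in \eqref{explicit} cannot be increased.

We do not know whether the exponent $2+2/n$ in Theorem \ref{main-3} is optimal. Our proofs cover neither $0<p<1$ nor the Siegel CR manifolds of higher codimension considered in \cite{CP1,CP2,Pe}.

\begin{thebibliography}{99}

\bibitem{AFK} G. Ascensi, H. G. Feichtinger and N. Kaiblinger, \emph{Dilation of the Weyl symbol and Balian--Low theorem}, Trans. Amer. Math. Soc. 366 (2014), 3865--3880.

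\bibitem{BCHL} R. Balan, P. G. Casazza, C. Heil and Z. Landau, \emph{Density, overcompleteness, and localization of frames. I. Theory}, J. Fourier Anal. Appl. 12 (2006), 105--143.

\bibitem{Be} A. Beurling, \emph{The collected works of Arne Beurling, Vol. 2}, Birkh\"auser, Boston, 1989.

\bibitem{BV} M. Bownik and J. T. van Velthoven, \emph{Frame redundancy and Beurling density}, arXiv:2509.11887.

\bibitem{CP1} M. Calzi and M. M. Peloso, \emph{Bernstein spaces on Siegel CR manifolds}, Anal. Math. Phys. 12 (2022), Paper 123.

\bibitem{CP2} M. Calzi and M. M. Peloso, \emph{Carleson and sampling measures on Bernstein spaces on Siegel CR manifolds}, Math. Nachr. 296 (2023), 4854--4887.

\bibitem{FGHKR} H. F\"uhr, K. Gr\"ochenig, A. Haimi, A. Klotz and J. L. Romero, \emph{Density of sampling and interpolation in reproducing kernel Hilbert spaces}, J. Lond. Math. Soc. 96 (2017), 663--686.

\bibitem{GHOR} K. Gr\"ochenig, A. Haimi, J. Ortega-Cerd\`a and J. L. Romero, \emph{Strict density inequalities for sampling and interpolation in weighted spaces of holomorphic functions}, J. Funct. Anal. 277 (2019), 108282.

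\bibitem{GL} K. Gr\"ochenig and Yu. Lyubarskii, \emph{Gabor (super)frames with Hermite functions}, Math. Ann. 345 (2009), 267--286.

\bibitem{Gu} L. Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. 15 (2008), R66.

\bibitem{La} H. J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{MPS} A. Monguzzi, M. M. Peloso and M. Salvatori, \emph{Sampling in spaces of entire functions of exponential type in $\bbC^{n+1}$}, J. Funct. Anal. 282 (2022), 109377.

\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{On multi-dimensional sampling and interpolation}, Anal. Math. Phys. 2 (2012), 149--170.

\bibitem{OC} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in balls and triangles}, arXiv:2609.18426.

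\bibitem{Pe} F. Persico, \emph{Critical interpolation and sampling in Paley--Wiener spaces in several variables}, arXiv:2612.33543.

\bibitem{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford 13 (1942), 83--89.

\bibitem{Seip} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space. I}, J. Reine Angew. Math. 429 (1992), 91--106.

\bibitem{SW} K. Seip and R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space. II}, J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem{Sj} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp. IV, \'Ecole Polytechnique, 1995.

\bibitem{Wan} Z. Wan, \emph{Sets with no Riesz bases of exponentials}, arXiv:2609.16674.

\end{thebibliography}

\end{document}
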